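\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GmK}{\mathbb{G}_{m,K}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Shv}{\operatorname{Shv}^{\mathrm{h}}_{\et}}
\newcommand{\kb}{\overline{k}}
\DeclareMathOperator{\Spec}{Spec}
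\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\chr}{char}

\title{A short proof of unstable \'etale rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a perfect field of finite cohomological dimension and
$p \neq \chr(k)$ a prime. Mattis showed that, after $p$-completion,
$4$-connective $\A^1$-invariant \'etale sheaves of anima on $\Sm_k$ are the
same as $4$-connective sheaves on the small \'etale site of $k$. We give a
direct proof from classical \'etale cohomology, the divisibility of Jacobians
and Gabber's presentation lemma. It uses no motivic spectra, and it applies to
all simply connected sheaves. We also give a shorter derivation of Mattis'
version over a general base.
\end{abstract}

\tableofcontents

\section{Introduction}

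Rigidity theorems say that an $\A^1$-invariant \'etale sheaf with suitable
torsion coefficients is determined by its restriction to the small \'etale
site. Statements of this kind were proved by Suslin--Voevodsky \cite{SV96},
Ayoub \cite{Ayo14} and Cisinski--D\'eglise \cite{CD16}, and for sheaves of
spectra by Bachmann \cite{Bac21,BH21}. The version for sheaves of anima is the
main theorem of Mattis \cite[Theorem A]{Mat25}. It is the case $m=4$ of the
following result, for which we give a short proof.

\begin{introthm}[Corollary \ref{cor:main}] \label{thm:A}
Let $k$ be a perfect field with $\cd(k)<\infty$, let $p\neq\chr(k)$ be a prime,
and let $m\ge 2$. Then
\[
  L_p\iota_!\colon \bigl(\Shv(k_{\et})_{*,\ge m}\bigr)^\wedge_p
  \longrightarrow \bigl(\Shv(\Sm_k)_{*,\A^1,\ge m}\bigr)^\wedge_p
\]
is an equivalence. The source is the $\infty$-category of $p$-completions of
pointed $m$-connective hypersheaves on the small \'etale site. The target is the
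$\infty$-category of $p$-completions of pointed $m$-connective $\A^1$-invariant
\'etale hypersheaves on $\Sm_k$.
\end{introthm}

\begin{rmk}
The cases $m=2,3$ are expected, but left open, in \cite[Remark 1.1]{Mat25}.
We make no claim about $m=1$.
\end{rmk}

\subsection*{Strategy of the proof}

The proof in \cite{Mat25} starts from Bachmann's stable theorem. It exhibits
$S^2$ as a $p$-adic retract of $\Pp^1$, using Morel's computation of
$\pi_1^{\A^1}(\Pp^1)$, and thereby reduces to $2$-effective motivic spaces.
These are resolved by the $\Pp^1$-Postnikov towers of
Asok--Bachmann--Hopkins \cite{ABH23}. The layers are then treated with rigidity
for framed presheaves \cite{AD18} and \'etale descent for rational motivic
spectra \cite{CD19}.

Our proof of Theorem \ref{thm:A} uses none of these results, nor Morel's
theorem on strict $\A^1$-invariance. It has three steps.
\begin{enumerate}
\item Replace an $\A^1$-invariant simply connected sheaf $X$ by the fiber $T$ of
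  $X\to L_{\Z[1/p]}X$. This is still $\A^1$-invariant, it has the same
  $p$-completion, and its homotopy sheaves $F=\pi_nT$ are torsion.
\item Over a separably closed field $K$, torsion sheaves on an affine curve have
  no cohomology above degree one. So there is no room for cancellation in the
  Postnikov tower of $T$ over $\A^1_K$, and each $F$ separately satisfies
  \[
    F(\A^1_K)=F(K),\qquad H^1(\A^1_K,F)=0 .
  \]
  This is the key observation. From it we deduce that sections of $F$ over any
  open subset of $\A^1_K$ are constant. We may therefore delete branch points
  freely, and Suslin's argument runs with the finite \'etale traces that every
  \'etale sheaf has. It gives $F(K)=F(\kb)$.
\item Gabber's presentation lemma extends this from fields to all stalks.
\end{enumerate}

Several ingredients are borrowed. The use of traces and of the divisibility of
the Jacobian in Proposition \ref{prop:curves} and Corollary \ref{cor:fields} is
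due to Suslin \cite{Sus83}. Working with divisors without multiple points follows
Panin--Yagunov \cite{PY02}. Lemma \ref{lem:gabber} is a standard argument of
Gabber and Morel \cite{CHK97,Mor05}, see also \cite[\S 2]{Bac24}. The action of
$\mathrm{SL}_2$ in Lemma \ref{lem:Gm} is the usual proof of the relation
$\langle v^2\rangle=1$, cf.\ \cite{Mor12}. That lemma takes the place of the
comparison of $\Gm$ with a circle in \cite{Bac21,Mat25}.

\subsection*{General base schemes}

Mattis also proves a rigidity theorem over a general base
\cite[Theorem B]{Mat25}, for sheaves which are assumed to be built from
$p$-adically $\A^1$-invariant sheaves of spectra (Definition
\ref{def:nilpotent}). We do not need it for Theorem \ref{thm:A}, but we include a
short proof.

\begin{introthm}[Corollary \ref{cor:base}] \label{thm:B}
Let $S$ be a qcqs scheme of finite Krull dimension whose residue fields have
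bounded cohomological dimension, and let $p$ be a prime invertible on $S$. Then
$L_p\iota_!$ is an equivalence from the $p$-completions of nilpotent sheaves on
$S_{\et}$ to the $p$-completions of $p$-completely \'etale $\A^1$-nilpotent
sheaves on $\Sm_S$. The latter $p$-completions are $\A^1$-invariant.
\end{introthm}

Here, as in \cite{Mat25}, we do use Bachmann's theorem, together with the
description of $L_p$ from \cite{Mat24a,Mat24b}. The simplification is that we
test $p$-equivalences on stalks. This removes the need for the fiber lemma and
the results on completions of towers developed in \cite[\S 2]{Mat25}.

\subsection*{Linear Outline}

Section \ref{sec:prelim} recalls standard facts on $p$-completion and Postnikov
towers. Section \ref{sec:A1} contains three lemmas on $\A^1$-invariant sheaves,
which cover steps 1 and 3. Section \ref{sec:curves} is step 2. Theorem
\ref{thm:A} is proved in Section \ref{sec:rigidity}. Section \ref{sec:base}
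proves Theorem \ref{thm:B} and is independent of Sections
\ref{sec:A1}--\ref{sec:rigidity}.

\subsection*{Notation}

We write $\Sm_S$ and $S_{\et}$ for the sites of qcqs smooth and \'etale
$S$-schemes, with the \'etale topology. Unless it is said to be a sheaf of
groups or of spectra, a \emph{sheaf} is a pointed hypersheaf of anima. It is
\emph{$m$-connective} if its homotopy sheaves $\pi_i$ are trivial for $i<m$, and
\emph{simply connected} if it is $2$-connective. Note the difference between the
homotopy sheaf $\pi_nX$ and the homotopy group $\pi_n(X(U))$. All cohomology is
\'etale cohomology. In Sections \ref{sec:postnikov}--\ref{sec:rigidity}, $k$ and
$p$ are as in Theorem \ref{thm:A}, and sheaves live on $\Sm_k$ unless stated
otherwise.

\section{Preliminaries} \label{sec:prelim}

\subsection{\texorpdfstring{$p$}{p}-completion and the small site}
\label{sec:completion}

Let $S$ be a qcqs scheme. Equivalences of sheaves on $\Sm_S$ or $S_{\et}$ are
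detected on the stalks at strict henselizations. A map $f$ is a
\emph{$p$-equivalence} if $\Sigma^\infty_+f$ is an equivalence modulo $p$.
Equivalently, all stalks of $f$ are isomorphisms on $\Fp$-homology. The functor
$L_p$ is the Bousfield localization at these maps \cite[\S 3]{Mat24b}.

Restriction $\iota^*$ from $\Sm_S$ to $S_{\et}$ has a left adjoint $\iota_!$. The
stalks of $\iota^*X$ are among those of $X$. The stalk of $\iota_!Y$ at a
geometric point of $U\in\Sm_S$ is the stalk of $Y$ at the image of that point in
$S$. Hence both functors preserve finite limits, homotopy sheaves and
$p$-equivalences, and $Y\simeq\iota^*\iota_!Y$.

\begin{lem} \label{lem:ff}
We have $L_p\iota_!L_p\simeq L_p\iota_!$, and $L_p\iota_!$ is fully faithful on
$p$-complete sheaves.
\end{lem}
\begin{proof}
The first claim holds since $\iota_!$ preserves $p$-equivalences. For the same
reason its right adjoint $\iota^*$ preserves $p$-complete sheaves. As $\iota^*$
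also preserves $p$-equivalences, it commutes with $L_p$. For $p$-complete $Y'$
and $Y$ we get
\[
  \Map(L_p\iota_!Y',L_p\iota_!Y)\simeq\Map(Y',L_p\iota^*\iota_!Y)
  \simeq\Map(Y',Y). \qedhere
\]
\end{proof}

We also use localization at a subring $R\subseteq\Q$. For a simply connected
sheaf $X$ there is a map $X\to L_RX$ to a simply connected sheaf, which induces
$\pi_nX\to\pi_nX\otimes R$ on homotopy sheaves \cite[\S 2.3]{AFH22}.

\subsection{Postnikov towers} \label{sec:postnikov}

A $k$-scheme is \emph{essentially smooth} if it is a cofiltered limit
$V=\lim V_i$ of smooth $k$-schemes with affine \'etale transition maps. For a
presheaf $X$ on $\Sm_k$ we put $X(V)=\colim X(V_i)$, as usual. This is functorial
in all $k$-morphisms. It inherits $\A^1$-invariance and the Mayer--Vietoris
property for Zariski and Nisnevich squares from $X$.

A \emph{geometric field} is a separable closure $K$ of a finitely generated
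extension of $k$. Since $k$ is perfect, $K\cong k(t_1,\dots,t_d)^{\mathrm{sep}}$
for some $d$. Smooth $K$-schemes are essentially smooth over $k$, and $X(K)$ is a
stalk of $X$.

We need the following standard facts.
\begin{enumerate}[label=(E\arabic*)]
\item The cohomological dimension of $U\in\Sm_k$ is bounded in terms of
  $\dim U$ and $\cd(k)$ \cite[Corollary 3.29]{CM21}. Consequently every sheaf is
  the limit of its Postnikov tower \cite[\S 1.3.3]{SAG}.
\item Cohomology of qcqs schemes commutes with filtered colimits of sheaves, and
  with cofiltered limits of schemes along affine maps \cite[VII]{SGA4}.
\item On an affine curve over a separably closed field, $H^i(-,A)=0$ for $i\ge2$
  and every torsion abelian sheaf $A$ \cite[XIV, 3.2]{SGA4}.
\item If $p$ is invertible on $U$ and $A$ is a $p$-primary torsion abelian sheaf
  on $U_{\et}$, then $H^*(U,A)\cong H^*(\A^1_U,\mathrm{pr}^*A)$
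  \cite[XV, 2.2]{SGA4}.
\end{enumerate}

\begin{defn}
A sheaf $T$ is \emph{simple} if it is connected and $\pi_1T$ acts trivially on
$\pi_nT$ for all $n\ge1$. In particular $\pi_1T$ is abelian. It is
\emph{$p$-torsion} if it is simple and all $\pi_nT$ are $p$-primary torsion.
\end{defn}

For a simple sheaf $T$ and $n\ge1$ there is a natural fiber sequence
\begin{equation} \label{eq:postnikov}
  \tau_{\le n}T\to\tau_{\le n-1}T\to K(\pi_nT,n+1).
\end{equation}
Indeed, take the $(n+1)$-truncation of the cofiber of the first map. On stalks
this is the classical construction of $k$-invariants.

\begin{lem} \label{lem:postnikov}
Let $T$ be a simple sheaf and $V$ an essentially smooth scheme.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $T\to T'$ be a map of simple sheaves and $V'\to V$ a map of essentially
  smooth schemes. If $H^i(V,\pi_nT)\to H^i(V',\pi_nT')$ is bijective for all $i$
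  and $n$, then $T(V)\to T'(V')$ is an equivalence.
\item If $T$ is a filtered colimit of simple sheaves $T_j$, then
  $T(V)\simeq\colim T_j(V)$.
\item Let $T$ be $p$-torsion and $V$ a smooth affine curve over a geometric
  field. Then $\pi_0(T(V))\cong H^1(V,\pi_1T)$, and for $n\ge 1$ there is an exact
  sequence
  \[
    0\to H^1(V,\pi_{n+1}T)\to\pi_n(T(V))\to(\pi_nT)(V)\to0 .
  \]
\end{enumerate}
\end{lem}
\begin{proof}
Put $P_m=(\tau_{\le m}T)(V)$ and $B_m=K(\pi_mT,m+1)(V)$. Then
$P_m=\fib(P_{m-1}\to B_m)$ by \eqref{eq:postnikov}, and
$\pi_iB_m=H^{m+1-i}(V,\pi_mT)$ by (E2). By (E1) the map $T(V)\to P_m$ is
$(m-c)$-connective, for a constant $c$ depending only on $V$. So it suffices to
prove (a) and (b) for truncations, where they follow by induction on $m$, using
(E2) for (b).

In (c), $B_m$ has homotopy only in degrees $m$ and $m+1$ by (E3), and $P_{m-1}$
is $(m-1)$-truncated. The long exact sequence shows that
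$\pi_mP_m=(\pi_mT)(V)$, that $\pi_{m-1}P_m$ is an extension of
$\pi_{m-1}P_{m-1}$ by $H^1(V,\pi_mT)$, and that $\pi_iP_m=\pi_iP_{m-1}$ for
$i<m-1$. This gives the claim.
\end{proof}

\section{\texorpdfstring{$\A^1$}{A1}-invariant sheaves} \label{sec:A1}

In this section we produce two families of $\A^1$-invariant sheaves, and recall
that the triviality of such a sheaf can be tested on fields.

\begin{lem} \label{lem:small-invariant}
Let $Y$ be a simple sheaf on $k_{\et}$ whose homotopy sheaves are
$\Z_{(p)}$-modules. Then $\iota_!Y$ is $\A^1$-invariant.
\end{lem}
\begin{proof}
By Lemma \ref{lem:postnikov}(a) we have to show $H^*(U,A)\cong H^*(\A^1_U,A)$ for
connected $U\in\Sm_k$ and every sheaf of $\Z_{(p)}$-modules $A$ pulled back from
$k_{\et}$. The kernel and cokernel of $A\to A\otimes\Q$ are covered by (E4), so
we may assume that $A$ is rational. Let $j$ be the inclusion of the generic point
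of $U$. The strict henselizations of $U$ are domains containing $\kb$, and higher
Galois cohomology is torsion. Hence $A\simeq Rj_*j^*A$, and $H^*(U,A)$ is the
group $A(k(U))$ in degree zero. The same applies to $\A^1_U$. Finally
$A(k(U))=A(k(U)(t))$, since $k(U)$ is algebraically closed in $k(U)(t)$.
\end{proof}

\begin{lem} \label{lem:torsion}
Let $X$ be a simply connected $\A^1$-invariant sheaf. Put $X'=L_{\Z[1/p]}X$ and
$T=\fib(X\to X')$. Then $T$ is $p$-torsion and $\A^1$-invariant, and $T\to X$ is
a $p$-equivalence.
\end{lem}
\begin{proof}
The fiber of a map of simply connected anima is connected. It is also simple,
because the action of its fundamental group factors through that of the total
space. So $T$ is simple. The kernel and cokernel of $\pi_nX\to\pi_nX[1/p]$ are
$p$-primary torsion, so $T$ is $p$-torsion. The stalks of $X'$ are simply
connected with trivial reduced $\Fp$-homology. By the Serre spectral sequence,
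$T\to X$ is a $p$-equivalence.

The $p$-th power map of a loop sheaf is multiplication by $p$ on homotopy
sheaves. It is therefore invertible on $\Omega X'$, and the induced map
\[
  \colim\bigl(\Omega X\xrightarrow{p}\Omega X\xrightarrow{p}\cdots\bigr)
  \to\Omega X'
\]
is an equivalence. By Lemma \ref{lem:postnikov}(b), $\Omega X'$ is
$\A^1$-invariant. Thus $X'(U)\to X'(\A^1_U)$ is an equivalence on the components
of the base points. It is also injective on $\pi_0$, since the zero section gives
a retraction. So its fiber over the base point is contractible, and
\[
  T(\A^1_U)\simeq\fib\bigl(X(U)\to X'(U)\to X'(\A^1_U)\bigr)\simeq T(U).
  \qedhere
\]
\end{proof}

\begin{lem}[Gabber, Morel] \label{lem:gabber}
Let $Z$ be an $\A^1$-invariant sheaf with $Z(E)\simeq *$ for every finitely
generated field extension $E$ of $\kb$. Then $Z\simeq *$.
\end{lem}
\begin{proof}
The hypotheses pass to $\Omega^nZ$, so it suffices to show that the stalks of $Z$
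are connected. Let $U$ be a smooth connected affine $\kb$-scheme, $x\in U$ and
$z\in\pi_0(Z(U))$. We show that $z$ is trivial near $x$. By hypothesis $z$ is
trivial outside a closed subset $D\subsetneq U$, and we may assume $x\in D$.

Gabber's presentation lemma \cite[Theorem 3.1.1]{CHK97} says the following. After
shrinking $U$ around $x$, there are a smooth $\kb$-scheme $B$ and an \'etale map
$\varphi\colon U\to\A^1_B$ such that $D$ is finite over $B$, $\varphi|_D$ is a
closed immersion, and $\varphi^{-1}(\varphi(D))=D$.

Then $U$ and $\A^1_B\setminus D$ form a Nisnevich square. So $z$ is the pullback
of a class $z'\in\pi_0(Z(\A^1_B))$ which is trivial on $\A^1_B\setminus D$. Since
$D$ is finite over $B$ and $\kb$ is infinite, some constant section $B\to\A^1_B$
misses $D$, after shrinking $B$ around the image of $x$. The class $z'$ is trivial
along this section, hence trivial by $\A^1$-invariance.
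\end{proof}

\section{Rigidity along curves} \label{sec:curves}

In this section we fix an $\A^1$-invariant $p$-torsion sheaf $T$ and an integer
$n\ge1$, and we write $F=\pi_nT$. The letter $K$ denotes an arbitrary geometric
field. For a smooth $K$-scheme $V$, a section $\alpha\in F(V)$ and a point
$x\in V(K)$, we put $\alpha(x)=x^*\alpha\in F(K)$. We call $\alpha$
\emph{constant} if it is pulled back from $F(K)$. Since $V$ is quasi-compact,
$\alpha$ is killed by a power of $p$, and this power kills all the values
$\alpha(x)$.

\begin{lem} \label{lem:line}
We have $F(\A^1_K)=F(K)$ and $H^1(\A^1_K,F)=0$.
\end{lem}
\begin{proof}
For $j\ge1$ consider the map
\[
  (\pi_jT)(K)=\pi_j(T(K))\cong\pi_j(T(\A^1_K))\longrightarrow(\pi_jT)(\A^1_K).
\]
It is injective, since evaluation at $0$ is a retraction. By Lemma
\ref{lem:postnikov}(c) it is surjective with kernel $H^1(\A^1_K,\pi_{j+1}T)$. The
only remaining group is
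$H^1(\A^1_K,\pi_1T)\cong\pi_0(T(\A^1_K))\cong\pi_0(T(K))$, which is trivial as $T$
is connected.
\end{proof}

\begin{lem} \label{lem:Gm}
For $\alpha\in F(\GmK)$ and $u\in K^\times$ we have $\alpha(u)=\alpha(1)$.
\end{lem}
\begin{proof}
Subtracting a constant, we may assume $\alpha(1)=0$. By Lemma
\ref{lem:postnikov}(c), $\alpha$ lifts to some $a\in\pi_n(T(\GmK))$. The cover of
$\Pp^1_K$ by two affine lines gives a Mayer--Vietoris boundary map
\[
  \partial\colon\pi_n(T(\GmK))\to\pi_{n-1}(T(\Pp^1_K)).
\]
If $\partial a'=\partial a$, then $a'=c\,a\,c'$, where $c$ and $c'$ come from the
two charts. (We write the group multiplicatively to include $n=1$.) By
$\A^1$-invariance, the images of $a$ and $a'$ in $F(\GmK)$ then differ by a
constant.

The group $\mathrm{SL}_2(K)$ acts trivially on $\pi_{n-1}(T(\Pp^1_K))$, because it
is generated by elementary matrices, and these are $\A^1$-homotopic to the
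identity. For $v\in K^\times$, the automorphism $g(t)=v^2t$ comes from
$\mathrm{SL}_2(K)$ and preserves both charts. Hence
$\partial(g^*a)=g^*\partial a=\partial a$, and $g^*\alpha-\alpha$ is constant.
Evaluating at $u$ and at $1$ gives
\[
  \alpha(v^2u)=\alpha(v^2)+\alpha(u)\qquad(u,v\in K^\times).
\]
So $v\mapsto\alpha(v^2)$ is a homomorphism. Its source $K^\times$ is $p$-divisible
and its image is killed by a power of $p$, so it is zero. If $\chr(k)\ne2$, every
unit is a square and we are done.

If $\chr(k)=2$, then $w(t)=t^{-1}$ comes from $\mathrm{SL}_2(K)$. It exchanges the
charts, so $\partial\bigl((w^*a)^{-1}\bigr)=w^*\partial a=\partial a$. This gives
$\alpha(u^{-1})=-\alpha(u)$. On the other hand
$\alpha(u)=\alpha(u^2u^{-1})=\alpha(u^{-1})$. Thus $2\alpha(u)=0$, and
$\alpha(u)=0$ because $p\neq2$.
\end{proof}

\begin{lem} \label{lem:open}
For every nonempty open $V\subseteq\A^1_K$ we have $F(V)=F(K)$.
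\end{lem}
\begin{proof}
For a closed point $x\in\A^1_K$ write $H^i_x=H^i_x(\A^1_K,F)$ for the cohomology
with support in $x$. By Lemma \ref{lem:line} and the localization sequence, it
suffices to show $H^0_x=H^1_x=0$ for all $x$.

We first reduce to $x=0$. (This needs an argument, as $x$ may be inseparable.) By
excision \cite[III.1.28]{Mil80}, $H^i_x$ depends only on the $k$-algebra
$R_x=\mathcal O^h_{\A^1_K,x}$. If $K=k(t_1,\dots,t_d)^{\mathrm{sep}}$, then $R_x$
is the strict henselization of $\A^{d+1}_k$ at a point $y$ of codimension one. As
$k$ is perfect, $k(y)$ has a separating transcendence basis. Lifts of this basis
and a uniformizer define a map to $\A^{d+1}_k$ near $y$. This map is \'etale at
$y$, and sends $y$ to the generic point of the last coordinate hyperplane. Hence
the $k$-algebra $R_x$ is independent of $x$, up to isomorphism.

For $x=0$, Lemma \ref{lem:line} turns the localization sequence into
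\[
  0\to H^0_0\to F(K)\to F(\GmK)\to H^1_0\to0 .
\]
The middle map is split by evaluation at $1$. Thus $H^0_0=0$, and so $H^0_x=0$ for
all $x$. It follows that $F(\GmK)$ injects into the generic stalk $F(L)$, where
$L=K(t)^{\mathrm{sep}}$. Let $\alpha\in F(\GmK)$, with pullback $\alpha_L$ to
$\mathbb G_{m,L}$. The image of $\alpha$ in $F(L)$ is $\alpha_L(t)$. By Lemma
\ref{lem:Gm} for the geometric field $L$, this equals $\alpha_L(1)$, which is the
image of the constant $\alpha(1)$. Hence $\alpha$ is constant, and $H^1_0=0$.
\end{proof}

\begin{prop} \label{prop:curves}
Let $C$ be a smooth connected affine curve over $K$, and let $\alpha\in F(C)$. Then
$\alpha(x)=\alpha(y)$ for all $x,y\in C(K)$.
\end{prop}
\begin{proof}
Let $\overline C$ be the regular projective model of $C$. It is geometrically
integral. Call a divisor $D$ on $\overline C$ \emph{split} if it is a sum of
distinct points of $C(K)$, and put $\alpha(D)=\sum_{z\in D}\alpha(z)$ in this case.

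\textbf{Step 1:} \emph{If $D_0$ and $D_1$ are split and linearly equivalent, then
$\alpha(D_0)=\alpha(D_1)$.} Removing common points, we may assume that they are
disjoint and nonempty. They are then the fibers over $0$ and $1$ of a finite flat
map $f\colon\overline C\to\Pp^1_K$. These two fibers are \'etale and lie in $C$. So
there is an open $V\subseteq\A^1_K$ containing $0$ and $1$, such that $f^{-1}(V)$
lies in $C$ and is finite \'etale over $V$. Let $\beta\in F(V)$ be the trace of
$\alpha$. That is, \'etale locally on $V$ the cover is a disjoint union of sections
$s_i$, and $\beta$ is glued from the sums $\sum_is_i^*\alpha$. By construction
$\beta(0)=\alpha(D_0)$ and $\beta(1)=\alpha(D_1)$. But $\beta$ is constant by Lemma
\ref{lem:open}.

\textbf{Step 2:} Let $q$ be a power of $p$ with $q\alpha=0$. The line bundles of
degree zero on $\overline C$ are the $K$-points of a smooth connected commutative
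algebraic group \cite[\S\S 8.4, 9.2]{BLR90}. Multiplication by $q$ on this group is
\'etale and surjective, hence surjective on $K$-points. So we can write
\[
  \mathcal O(x-y)\cong(\mathcal A\otimes\mathcal B^{-1})^{\otimes q}
\]
with $\mathcal A$ and $\mathcal B$ very ample. By Bertini's theorem over the
infinite field $K$, a general member of a very ample linear system avoids any
given finite set of closed points and is smooth over $K$. Such a member is split,
as $K$ is separably closed. Choose pairwise disjoint split divisors
$A_1,\dots,A_q\in|\mathcal A|$ and $B_1,\dots,B_q\in|\mathcal B|$ avoiding $x$ and
$y$. By Step 1, $\sum_i\alpha(A_i)=q\,\alpha(A_1)=0$, and likewise
$\sum_i\alpha(B_i)=0$. Now apply Step 1 to $x+\sum_iB_i$ and $y+\sum_iA_i$.
\end{proof}

\begin{cor} \label{cor:fields}
Let $\kb$ be the algebraic closure of $k$ in $K$. Then $F(\kb)\to F(K)$ is
bijective.
\end{cor}
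\begin{proof}
The field $K$ is a filtered colimit of nonzero smooth $\kb$-algebras. Each of them
has a $\kb$-point, which gives injectivity.

For surjectivity we use induction on the transcendence degree. Write
$K=K_0(t)^{\mathrm{sep}}$ with $K_0$ a geometric field. Every element of $F(K)$ is
of the form $\eta^*\alpha$, where $C$ is a connected affine \'etale
$\A^1_{K_0}$-scheme, $\alpha\in F(C)$ and $\eta\in C(K)$. Since $K_0$ is separably
closed, $C_K$ is connected and there is a point $x\in C(K_0)$. By Proposition
\ref{prop:curves} for $C_K$, the element $\eta^*\alpha$ is the image of
$\alpha(x)\in F(K_0)$.
\end{proof}

\section{Proof of the rigidity theorem} \label{sec:rigidity}

In this section we combine the results above. For $p$-torsion sheaves no
completion is needed.

\begin{thm} \label{thm:torsion}
Let $T$ be an $\A^1$-invariant $p$-torsion sheaf. Then the counit
$\iota_!\iota^*T\to T$ is an equivalence.
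\end{thm}
\begin{proof}
Put $T'=\iota_!\iota^*T$ and $Z=\fib(T'\to T)$. By Lemma \ref{lem:small-invariant}
the sheaf $T'$ is $\A^1$-invariant, and hence so is $Z$. The stalk of
$\pi_nT'\to\pi_nT$ at a geometric field $K$ is the map
$(\pi_nT)(\kb)\to(\pi_nT)(K)$, which is bijective by Corollary \ref{cor:fields}.

Let $E$ be a finitely generated extension of $\kb$. Its separable closure is a
geometric field, so $\pi_nT'\to\pi_nT$ is an isomorphism on the small \'etale site
of $\Spec E$. By Lemma \ref{lem:postnikov}(a) we get $Z(E)\simeq *$. Lemma
\ref{lem:gabber} now gives $Z\simeq *$. Since $T$ is connected, $T'\to T$ is an
equivalence on all stalks.
\end{proof}

\begin{thm} \label{thm:small}
Let $X$ be a simply connected $\A^1$-invariant sheaf. Then $\iota_!\iota^*X\to X$
is a $p$-equivalence.
\end{thm}
\begin{proof}
Let $T\to X$ be the $p$-equivalence of Lemma \ref{lem:torsion}. Then
$\iota_!\iota^*T\to\iota_!\iota^*X$ is a $p$-equivalence as well, and
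$\iota_!\iota^*T\to T$ is an equivalence by Theorem \ref{thm:torsion}. The claim
follows from the naturality of the counit.
\end{proof}

\begin{cor} \label{cor:main}
Theorem \ref{thm:A} holds.
\end{cor}
\begin{proof}
The functor is fully faithful by Lemma \ref{lem:ff}.

Let $Y$ be an $m$-connective sheaf on $k_{\et}$, and put $Y'=L_{\Z_{(p)}}Y$. The
map $Y\to Y'$ is a $p$-equivalence, so $L_p\iota_!L_pY\simeq L_p\iota_!Y'$. The
sheaf $\iota_!Y'$ is $m$-connective, and it is $\A^1$-invariant by Lemma
\ref{lem:small-invariant}. So the functor takes values in the stated target.

Conversely, let $X$ be $m$-connective and $\A^1$-invariant. Then $\iota^*X$ is
$m$-connective, and $L_pX\simeq L_p\iota_!(L_p\iota^*X)$ by Theorem \ref{thm:small}
and Lemma \ref{lem:ff}.
\end{proof}

\section{Nilpotent sheaves over a general base} \label{sec:base}

In this section $S$ and $p$ are as in Theorem \ref{thm:B}. Every $U\in\Sm_S$
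satisfies the same hypotheses as $S$. So the objects of $U_{\et}$ have uniformly
bounded cohomological dimension \cite[Corollary 3.29]{CM21}. Hence the
restrictions to the sites $U_{\et}$ form a locally finite-dimensional cover of
$\Shv(\Sm_S)$ in the sense of \cite[Definition 5.1]{Mat24a}, and all
$\infty$-topoi involved are Postnikov-complete \cite[Lemma 5.3]{Mat24a}.

Recall that a connected sheaf is \emph{nilpotent} if $\pi_1$ acts nilpotently on
$\pi_j$ for all $j\ge1$.

\begin{defn}[\cite{Mat25}] \label{def:nilpotent}
A sheaf $W$ on $\Sm_S$ is \emph{$p$-completely \'etale $\A^1$-nilpotent} if it is
the limit of a tower of connected sheaves $W_n$ with the following properties.
\begin{enumerate}
\item $W_0\simeq *$, and for each $j$ the tower $(\pi_jW_n)_n$ is eventually
  constant.
\item $W_{n+1}\simeq\fib(W_n\to\Omega^\infty E_n)$, where $E_n$ is a
  $1$-connective sheaf of spectra and $L_pE_n=\lim_rE_n/p^r$ is $\A^1$-invariant.
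\end{enumerate}
\end{defn}

\begin{prop} \label{prop:base-small}
If $W$ is $p$-completely \'etale $\A^1$-nilpotent, then $W$ is nilpotent and
$\iota_!\iota^*W\to W$ is a $p$-equivalence.
\end{prop}
\begin{proof}
Let $P_j$ be the eventual value of $(\tau_{\le j}W_n)_n$. Exchanging limits gives
$W\simeq\lim_jP_j$. By Postnikov-completeness,
\begin{equation} \label{eq:stable}
  \tau_{\le j}W\simeq P_j\simeq\tau_{\le j}W_n\qquad\text{for }n\gg0 .
\end{equation}
The kernel of $\pi_jW_{n+1}\to\pi_jW_n$ is a quotient of $\pi_{j+1}E_n$, on which
$\pi_1W_{n+1}$ acts trivially. So the $W_n$ are nilpotent by induction, and $W$ is
nilpotent by \eqref{eq:stable}.

Bachmann's theorem (\cite[\S 6]{Bac21}, \cite[Theorem 3.1]{BH21}) states that
$L_p\iota_!$ and $\iota^*$ are inverse equivalences between $p$-complete
hypersheaves of spectra on $S_{\et}$ and $p$-complete $\A^1$-invariant
hypersheaves of spectra on $\Sm_S$. Applied to $L_pE_n$, it shows that
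$\iota_!\iota^*E_n\to E_n$ is a $p$-equivalence.

Now pass to stalks. The functor $\Omega^\infty$ preserves $p$-equivalences of
$1$-connective spectra, and $p$-completion preserves fiber sequences of connected
nilpotent anima \cite[II.4, VI.5]{BK72}. By induction,
$\iota_!\iota^*W_n\to W_n$ is a $p$-equivalence for all $n$. The homology of a
stalk in a given degree depends only on a finite truncation. So the same holds for
$W$, by \eqref{eq:stable}.
\end{proof}

\begin{prop} \label{prop:base-invariant}
Let $Y$ be a nilpotent sheaf on $S_{\et}$. Then $W=\iota_!Y$ is $p$-completely
\'etale $\A^1$-nilpotent, and $L_pW$ is $\A^1$-invariant.
\end{prop}
\begin{proof}
The Postnikov tower of $Y$ has a principal refinement \cite[Lemma A.15]{Mat24b}.
Applying $\iota_!$ gives a principal refinement $(W_n)_n$ of the Postnikov tower of
$W$, whose limit is $W$. Here $E_n=\Sigma^{j_n}H\iota_!A_n$, with $j_n\ge2$ and
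$A_n$ an abelian sheaf on $S_{\et}$. The homotopy sheaves of $E_n/p^r$ lie in two
degrees, are killed by $p^r$, and come from $S_{\et}$. By (E4), $E_n/p^r$ is
$\A^1$-invariant, and hence so is $L_pE_n$. This proves the first claim.

By \cite[3.18--3.20]{Mat24b} and \cite[Proposition 6.12]{Mat24a} we have
\[
  L_pW_{n+1}\simeq
  \tau_{\ge1}\fib\bigl(L_pW_n\to\tau_{\ge1}\Omega^\infty L_pE_n\bigr),
  \qquad L_pW\simeq\lim\nolimits_nL_pW_n .
\]
Limits preserve $\A^1$-invariance. So does $\tau_{\ge1}$, because a section over $U$
is locally trivial if and only if its pullback to $\A^1_U$ is. The second claim
follows by induction on $n$ and passage to the limit.
\end{proof}

\begin{cor} \label{cor:base}
Theorem \ref{thm:B} holds.
\end{cor}
\begin{proof}
The functor is fully faithful by Lemma \ref{lem:ff}. By Proposition
\ref{prop:base-invariant} its values lie in the stated target and are
$\A^1$-invariant. If $W$ is $p$-completely \'etale $\A^1$-nilpotent, then
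Proposition \ref{prop:base-small} shows that $\iota^*W$ is nilpotent and that
$L_pW\simeq L_p\iota_!(L_p\iota^*W)$.
\end{proof}

\end{document}
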